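\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\QQ}{{\mathbf Q}}
\newcommand{\ZZ}{{\mathbf Z}}
\newcommand{\NN}{{\mathbf N}}
\newcommand{\AAA}{{\mathbf A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frb}{\mathfrak{b}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\codim}{codim}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title[ACC for holomorphic maps]{The ascending chain condition for
integrability exponents and $L^q$-dimensions of holomorphic maps}
\author{Claude}
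\date{Autonomous unpublished manuscript}

\keywords{Push-forward measure, integrability exponent, $L^q$-spectrum,
ascending chain condition, jet scheme, $\frm$-adic semicontinuity}

\begin{document}

\begin{abstract}
The singularities of a germ of holomorphic map can be measured by pushing forward
Lebesgue measure, and taking either the critical integrability exponent of the density
or the $L^q$-dimensions of the resulting measure. We prove that these invariants satisfy
the ascending chain condition once the dimension of the source is fixed, and that
perturbations of high order cannot decrease them. This extends the ACC theorem for log
canonical thresholds on smooth varieties from ideals to arbitrary maps.
\end{abstract}

\maketitle

\section{Introduction}

Let $\phi\colon(\CC^n,0)\to(\CC^m,0)$ be a germ of holomorphic map. We denote Lebesgue
measure by $\lambda$, and for a small open neighborhood $U$ of the origin in $\CC^n$ we
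put $\nu_U:=\phi_*(\lambda\vert_U)$. The germ is \emph{dominant} if its differential has
generic rank $m$. In this case $\nu_U$ has a density $\rho_U$, and the
\emph{integrability exponent} of $\phi$ is
$$
\epsilon_\star(\phi):=\sup\{p\geq 0\mid \rho_U\in L^{1+p}\text{ for some }U\}.
$$
This invariant was introduced by Glazer, Hendel and Sodin \cite{GHS}, motivated by
singularity theory and by random walks on groups. It is small when $\phi$ is very
singular. For algebraic maps defined over a number field, they show that it is infinite
at all points precisely when the map is flat with semi-log canonical fibers.

In two cases the exponent is a function of a log canonical threshold
\cite[Theorems~1.1 and~1.2]{GHS}. If $m=n$, it is the threshold of the Jacobian
determinant. If $m=1$, it is $c/(1-c)$, where $c$ is the threshold of $\phi$. As predicted
by Shokurov, log canonical thresholds in a fixed dimension satisfy the ascending chain
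condition: no infinite sequence of them is strictly increasing. This was proved for smooth
varieties by de~Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM}, building on \cite{dFM} and
\cite{Kol}, and in general by Hacon, M\textsuperscript{c}Kernan and Xu \cite{HMX}. When
$1<m<n$, the comparison with log canonical thresholds in \cite{GHS} only gives
inequalities, and these leave open whether $\epsilon_\star$ has the same property. We show
that it does.

\begin{theorem}\label{thm:eps}
For every $n$, the set
$$
\mathcal E_n:=\{\epsilon_\star(\phi)\mid
\phi\colon(\CC^n,0)\to(\CC^m,0)\text{ dominant},\ 1\leq m\leq n\}
$$
is contained in $\QQ\cup\{\infty\}$ and satisfies the ascending chain condition.
\end{theorem}

In analytic terms, integrability improves by itself in a uniform way. Given
$q\in(1,\infty]$, there is $q_0<q$, depending only on $n$ and $q$, such that
$\rho_U\in L^{q_0}$ implies $\rho_U\in L^{q'}$ for every $q'\in[1,q)$, after shrinking $U$.

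We deduce the theorem from a result about a finer invariant, which does not require
$\phi$ to be dominant. For a real number $q>1$, let
\begin{equation}\label{eq:tau}
\tau_\phi(q):=\lim_{r\to 0}\frac{1}{\log r}\,
\log\Big(r^{-2m}\int_{\CC^m}\nu_U\big(B(y,r)\big)^q\,d\lambda(y)\Big).
\end{equation}
We will see that for small $U$ the limit exists and is independent of $U$. The function
$\tau_\phi$ is the \emph{$L^q$-spectrum} of multifractal analysis (see for example
\cite{LN}), and $D_q(\phi):=\tau_\phi(q)/(q-1)$ is the \emph{$L^q$-dimension}. We also put
$D_\infty(\phi):=\inf_qD_q(\phi)$. Our main result says that, along a subsequence, spectra
converge from above, simultaneously for all $q$.

\begin{theorem}\label{thm:main}
Fix $n$, and let $\phi_i\colon(\CC^n,0)\to(\CC^{m_i},0)$ be any sequence of holomorphic
germs. After passing to a subsequence, there is a function $\tau$, which is the minimum of
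finitely many affine functions with rational coefficients, such that for every $q>1$
$$
\tau_{\phi_i}(q)\geq\tau(q)\ \text{ for all $i$},\qquad\text{and}\qquad
\lim_{i\to\infty}\tau_{\phi_i}(q)=\tau(q).
$$
\end{theorem}

\begin{corollary}\label{cor:dim}
For every $n$, and every set $I\subseteq(1,\infty]$ satisfying the descending chain
condition, the set
$$
\mathcal D_n(I):=\{D_q(\phi)\mid q\in I,\ m\geq 1,\ \phi\colon(\CC^n,0)\to(\CC^m,0)\}
$$
satisfies the ascending chain condition.
\end{corollary}

Some cases of the corollary are statements about log canonical thresholds. For polynomial
$\phi$, the number $D_\infty(\phi)/2$ is the threshold at the origin of the ideal
$(\phi_1,\dots,\phi_m)$, so that $I=\{\infty\}$ gives the theorem of \cite{dFEM} for
smooth varieties (see Remark~\ref{rem:lct}). If $q$ is an integer, then $\tau_\phi(q)/2$
is the threshold of the ideal defining the $q$-fold fiber product of $\phi$ in $\CC^{qn}$.
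We know of no such description for the other values of $q$, and these are needed for
Theorem~\ref{thm:eps}. The closest earlier result in the shape of Theorem~\ref{thm:main}
is the one of Libgober and Musta\c{t}\u{a} on LCT-polytopes of tuples of ideals \cite{LM}.
A related ACC conjecture for foliations is due to M\textsuperscript{c}Kernan, see
\cite[Appendix~A]{CHL}.

The proof uses the method of generic limits from \cite{dFM,Kol,dFEM}, which attaches a
formal map over a larger field to a sequence of germs. To compare the limit with the terms
of the sequence, we prove a version for formal maps of the following semicontinuity
theorem. Here $\frm$ denotes the maximal ideal at the origin.

\begin{theorem}\label{thm:semicont}
For every holomorphic germ $\phi\colon(\CC^n,0)\to(\CC^m,0)$ there is an integer $R$ such
that every holomorphic germ $\psi$ with $\psi\equiv\phi\bmod\frm^R$ satisfies
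$\tau_\psi(q)\geq\tau_\phi(q)$ for all $q>1$. If $\phi$ is dominant, then one can choose
$R$ so that, in addition, $\psi$ is dominant and
$\epsilon_\star(\psi)\geq\epsilon_\star(\phi)$.
\end{theorem}

For ideals, results of this type were obtained on a log resolution, from the Minimal Model
Program in \cite{Kol} and from the Connectedness Theorem in \cite{dFEM}. We work instead
with the maps induced by $\phi$ on jets, and record the sizes of the loci where their
fibers jump in a set $\Sigma(\phi)\subseteq\NN^4$. We show that $\Sigma(\phi)$ has a
finite description, using the model theory of valued fields. We then show that it is closed
under addition, by letting two jets collide. Semicontinuity follows from these two facts by
an elementary argument. Finally, local monomialization shows that $\Sigma(\phi)$ determines
$\tau_\phi$. The argument is not effective, and it does not identify the accumulation
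points of $\mathcal E_n$.

\section{Generalities on jets of maps}

Let $k$ be an algebraically closed field of characteristic zero, and $\frm$ the maximal
ideal of $k[[x_1,\dots,x_n]]$. By a \emph{formal map} we mean a tuple
$\phi=(\phi_1,\dots,\phi_m)$ of elements of $\frm$. We write $\NN$ for the set of
nonnegative integers, and we put $\cO=k[[t]]$ and $\cO_N=\cO/t^N\cO$. For integers
$1\leq d\leq N$, substitution gives a morphism of affine spaces over $k$
$$
\phi_{d,N}\colon X_{d,N}:=(t^d\cO_N)^n\longrightarrow\cO_N^m.
$$
The codimension of a constructible subset of $X_{d,N}$ is always taken in $\cO_N^n$, and
the empty set has infinite codimension. The fiber dimensions of maps of jets were used
to measure the singularities of a morphism by Glazer and Hendel \cite{GH}. We also need to
record how often each dimension occurs.

\begin{definition}
Let $\Sigma(\phi)$ be the set of those $(a,c,d,N)\in\NN^4$, with $1\leq d\leq N$, for which
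the constructible set
$$
W=\{\gamma\in X_{d,N}\mid \codim\phi_{d,N}^{-1}(\phi_{d,N}(\gamma))\leq c\}
$$
has codimension at most $a$. For a real number $p>0$ we put
$$
\theta_\phi(p):=\inf\Big\{\frac{a+pc}{N}\ \Big\vert\ (a,c,d,N)\in\Sigma(\phi)\Big\}.
$$
We denote by $\Sigma_R(\phi)$ the set of elements of $\Sigma(\phi)$ with $N\leq Rd$.
\end{definition}

\begin{lemma}\label{lem:equiv}
For $(a,c,d,N)\in\NN^4$ with $1\leq d\leq N$, the following are equivalent.
\begin{enumerate}
\item[i)] $(a,c,d,N)\in\Sigma(\phi)$.
\item[ii)] The closed set $W'$ of points of $X_{d,N}$ at which the fiber of $\phi_{d,N}$
has local dimension at least $nN-c$ has codimension at most $a$.
\item[iii)] There is an irreducible closed set $C\subseteq X_{d,N}$ with $\codim C\leq a$
and $\dim C-\dim\phi_{d,N}(C)\geq nN-c$.
\end{enumerate}
Moreover, every irreducible component of $W'$ contains the zero jet.
\end{lemma}

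\begin{proof}
The set $W$ is a union of fibers, and its subset $W'$ contains a component of maximal
dimension of each of them. Hence $\dim W'=\dim W$, and i) is equivalent to ii). A set $C$
as in iii) is contained in $W'$, so iii) implies ii).

Conversely, let $C$ be a component of $W'$ of maximal dimension, and $\gamma\in C$ a
general point. Some component of the fiber through $\gamma$ contains $\gamma$ and has
dimension at least $nN-c$. It lies in $W'$, and hence in $C$, since $\gamma$ is on no other
component of $W'$. This gives iii).

The multiplicative group acts on jets by rescaling $t$, and $\phi_{d,N}$ is equivariant.
Therefore each component of $W'$ is invariant. Since $d\geq1$, the zero jet is in the
closure of every orbit in $X_{d,N}$.
\end{proof}

\begin{remark}\label{rem:basic}
Taking $C=X_{1,N}$, we see that $(n,n+mN,1,N)\in\Sigma(\phi)$ for all $N$. Hence
$\theta_\phi(p)\leq mp$. It is clear from the definition that $\theta_\phi(p)/p$ is
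nonincreasing in $p$.
\end{remark}

\begin{remark}\label{rem:trunc}
If $\psi\equiv\phi\bmod\frm^R$, then $\psi_{d,N}=\phi_{d,N}$ whenever $N\leq Rd$. Thus
$\Sigma_R(\psi)=\Sigma_R(\phi)$.
\end{remark}

The next lemma is the reason why the dimension of the target need not be bounded in
Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:target}
For every formal map $\phi$ there is a linear map $\ell\colon k^m\to k^{2n}$ such that
$\Sigma(\ell\circ\phi)=\Sigma(\phi)$.
\end{lemma}

\begin{proof}
Let $\frb\subset k[[x,x']]$ be the ideal generated by the series $\phi_j(x)-\phi_j(x')$.
This local ring has dimension $2n$ and infinite residue field. By \cite{NR}, some $2n$
linear combinations of these series, with coefficients in $k$, generate a reduction $\frb'$
of $\frb$. Let $\ell$ be given by these combinations. The ideals $\frb$ and $\frb'$ have
the same order along every arc. Hence $\phi_{d,N}$ and $(\ell\circ\phi)_{d,N}$ have the
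same fibers.
\end{proof}

\section{A finiteness theorem}

A subset of $\NN^s$ is \emph{semilinear} if it is a finite union of sets of the form
$\xi+\NN\pi_1+\dots+\NN\pi_l$, with $\xi,\pi_1,\dots,\pi_l\in\NN^s$. We call $\xi$ a
\emph{base point} and the $\pi_j$ \emph{periods}, and we refer to both as
\emph{generators}. By \cite{GS}, the semilinear sets are exactly the subsets of $\NN^s$
that are definable in $(\ZZ,+,<)$.

\begin{theorem}\label{thm:finite}
Fix $n$ and $m$.
\begin{enumerate}
\item[i)] For every formal map $\phi$, the set $\Sigma(\phi)$ is semilinear.
\item[ii)] For every $R$ there is a finite set of polynomials over $\ZZ$, in the
coefficients of a polynomial map $\phi$ of degree less than $R$, such that $\Sigma(\phi)$
only depends on which of these polynomials vanish at $\phi$, and not on the field $k$.
\end{enumerate}
\end{theorem}

The proof is in the tradition of Denef and Loeser \cite{DL}. We consider $k((t))$ in the
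Denef--Pas language. This has sorts for the fields $k((t))$ and $k$ and for the ordered
group $\ZZ$, and symbols for the order $\ord$ and the leading coefficient $\ac$. We add
symbols for the functions defined by the $\phi_j$ on $(t\cO)^n$, extended by zero.
``Definable'' means definable with parameters, and a \emph{ball of radius $j$} is a coset
of $t^j\cO$ in $k((t))$. We use the following known facts.
\begin{enumerate}
\item[(D1)] A definable subset of $k$ is finite or cofinite. A definable subset of $\ZZ^s$
is definable in $(\ZZ,+,<)$.
\item[(D2)] If $X\subseteq k((t))$ is definable, then there is a finite set
$F\subset k((t))$ such that every ball disjoint from $F$ is contained in $X$ or disjoint
from $X$.
\item[(D3)] Let $\chi(\alpha,e)$ be a formula without parameters and without the symbols
$\phi_j$, in valued field variables $\alpha$ and integer variables $e$. There is a tuple
$f$ of polynomials over $\ZZ$ such that $\chi$ is equivalent, uniformly in $k$, to a finite
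disjunction of formulas $\chi'(\ac f(\alpha))\wedge\chi''(\ord f(\alpha),e)$, with $\chi'$
in the language of the residue field and $\chi''$ in that of the value group. Here
$\ac(0)=0$ and $\ord(0)=\infty$.
\end{enumerate}
Fact (D3) is Pas's quantifier elimination \cite{Pas}. Facts (D1) and (D2) come from the
analytic quantifier elimination and cell decomposition of Cluckers, Lipshitz and Robinson
\cite{CLR}, for the separated analytic structure with coefficient ring $k[[t]]$. For (D2)
in this form, see \cite[\S6.2]{CHR}.

A \emph{cylinder} in $\cO^l$ is the inverse image of a constructible subset of some
$\cO_N^l$, and its codimension is the codimension of that subset.

\begin{lemma}\label{lem:codim}
To every formula $\chi(s,x)$, where $x=(x_1,\dots,x_l)$ are valued field variables, one can
attach a formula $\chi^*(s,j)$ with the following property. Whenever
$X=\{x\mid\chi(s,x)\}$ is a cylinder in $\cO^l$, the formula $\chi^*(s,j)$ holds if and
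only if $\codim X=j$. The construction is independent of $k$, and introduces no parameters
and no symbols outside the Denef--Pas language.
\end{lemma}

\begin{proof}
Suppose first that $l=1$ and $X\neq\emptyset$. We say that a ball of radius $j$ is
\emph{almost contained} in $X$ if all but finitely many of its subballs of radius $j+1$ lie
in $X$. Let $j_0$ be the least radius of such a ball. Clearly $j_0\geq0$ and
$\codim X\leq j_0$.

For the opposite inequality, it is enough to cover $X$ by finitely many balls of radius
$j_0$. Take $F$ as in (D2), with $0\in F$. Given $x\in X$, let $b\in F$ maximize
$j:=\ord(x-b)$. If $j\geq j_0$, then $x\in b+t^{j_0}\cO$. If $j<j_0$, then
$x+t^{j+1}\cO$ is disjoint from $F$, hence contained in $X$, and so $j+1=j_0$. Thus $x$
lies in a subball of radius $j_0$ of $b+t^{j_0-1}\cO$ that is contained in $X$. By (D1) and
the minimality of $j_0$, there are only finitely many such subballs. Therefore
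$\codim X=j_0$.

Given a ball $b+\varpi\cO$, let $H$ be the set of those $h\in k$ such that
$b+\varpi u\in X$ for every $u\in\cO$ with residue $h$. By (D1), the ball is almost
contained in $X$ if and only if $H+H=k$. This is a first order condition, and we get the
formula $\chi^*$. When $X$ is empty, this formula holds for no $j$, as required.

If $l>1$, let $X^{(i)}\subseteq\cO^{l-1}$ be the set of points over which the fiber of $X$
has codimension $i$. This is a cylinder by Chevalley's theorem, and by the case $l=1$ it is
defined by a formula, uniformly in $s$ and $i$. Since
$\codim X=\min_i\big(i+\codim X^{(i)}\big)$, we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
For $1\leq d\leq N$ and $\gamma\in(t^d\cO)^n$, the set
$$
\{\gamma'\in(t^d\cO)^n\mid\ord(\phi_j(\gamma')-\phi_j(\gamma))\geq N\text{ for all }j\}
$$
is a cylinder, and so is the set of those $\gamma$ for which it has codimension at most
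$c$. Two applications of Lemma~\ref{lem:codim} show that $\Sigma(\phi)$ is definable. Now
i) follows from (D1).

For polynomial maps of degree less than $R$, the same construction gives one formula
$\chi(\alpha,a,c,d,N)$ as in (D3), where $\alpha$ stands for the coefficients. It defines
$\Sigma(\phi)$ for every $k$, whenever $\alpha$ has entries in $k$. For such $\alpha$ we
have $\ac f_i(\alpha)=f_i(\alpha)$, and $\ord f_i(\alpha)$ is $\infty$ or $0$ according to
whether $f_i(\alpha)$ vanishes or not. Eliminating quantifiers from the formulas $\chi'$ in
algebraically closed fields, we get ii).
\end{proof}

\begin{corollary}\label{cor:PL}
The function $\theta_\phi$ is the minimum of finitely many affine functions with rational
coefficients.
\end{corollary}

\begin{proof}
It is the minimum of the functions $(a+pc)/N$, taken over the generators $(a,c,d,N)$ of
$\Sigma(\phi)$ with $N>0$.
\end{proof}

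\section{Subadditivity and $\frm$-adic semicontinuity}

The following is the geometric input for Theorem~\ref{thm:semicont}. The degeneration in
its proof is the factorization structure on jet spaces, familiar from the work of Beilinson
and Drinfeld \cite{BD}. The use of the zero jet to make up for the lack of properness goes
back to Musta\c{t}\u{a} \cite{Mus}.

\begin{proposition}\label{prop:semigroup}
For every formal map $\phi$, the set $\Sigma(\phi)$ is closed under addition.
\end{proposition}

\begin{proof}
Let $(a_i,c_i,d_i,N_i)\in\Sigma(\phi)$ for $i=1,2$, and let $(a,c,d,N)$ be their sum. By
Remark~\ref{rem:trunc}, we may assume that $\phi$ is polynomial. For $s\in k$, put
$$
f_s=t^{N_1}(t-s)^{N_2}\quad\text{and}\quad g_s=t^{d_1}(t-s)^{d_2}.
$$
These polynomials are monic in $t$. Hence the spaces
$\mathcal X_s=\big(g_sk[t]/f_sk[t]\big)^n$ and $\mathcal Y_s=\big(k[t]/f_sk[t]\big)^m$ are
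the fibers of vector bundles $\mathcal X$ and $\mathcal Y$ over $\AAA^1$, and $\phi$
induces a morphism $\mathcal X\to\mathcal Y$ over $\AAA^1$. Over $s=0$ this morphism is
$\phi_{d,N}$. Over $\AAA^1\smallsetminus\{0\}$, the Chinese Remainder Theorem identifies it
with
$$
\phi_{d_1,N_1}\times\phi_{d_2,N_2}\times{\rm id}_{\AAA^1\smallsetminus\{0\}},
$$
where we use the coordinate $t-s$ on the second factor.

Let $\mathcal W\subseteq\mathcal X$ be the closed set where the fibers of
$\mathcal X\to\mathcal Y$ have local dimension at least $nN-c$. By Lemma~\ref{lem:equiv},
there are irreducible closed sets $C_i\subseteq X_{d_i,N_i}$, of codimension at most $a_i$
and containing the zero jet, along which the fibers of $\phi_{d_i,N_i}$ have local
dimension at least $nN_i-c_i$. Then $\mathcal W$ contains the closure $\mathcal C$ of
$C_1\times C_2\times(\AAA^1\smallsetminus\{0\})$.

The irreducible set $\mathcal C$ contains the zero section of $\mathcal X$, so it meets
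$\mathcal X_0$. By the Principal Ideal Theorem,
$$
\dim(\mathcal C\cap\mathcal X_0)\geq\dim C_1+\dim C_2\geq nN-a.
$$
Thus $(a,c,d,N)$ satisfies condition ii) in Lemma~\ref{lem:equiv}.
\end{proof}

We state semicontinuity in a form that can compare maps defined over different fields.

\begin{theorem}\label{thm:formal}
For every formal map $\phi$ over $k$ there is an integer $R$ with the following property.
If $\psi$ is a formal map over any algebraically closed field of characteristic zero, and
$\Sigma_R(\psi)=\Sigma_R(\phi)$, then $\theta_\psi(p)\geq\theta_\phi(p)$ for all $p>0$.
\end{theorem}

\begin{proof}
We view $a$, $c$, $d$ and $N$ as linear forms on $\ZZ^4$. Fix a semilinear presentation of
$\Sigma(\phi)$, and let $G$ be the set of its generators with $d>0$. This set is nonempty,
as it contains the base points. Choose $R$ such that $Rd-N$ is positive on $G$.

Given $p>0$, the form $L=a+pc-\theta_\phi(p)N$ is nonnegative on $\Sigma(\phi)$, and hence
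on all generators. We need to show that it is nonnegative on $\Sigma(\psi)$. Let
$\zeta\in G$ minimize $L/d$, and put
$$
L':=L-\frac{L(\zeta)}{d(\zeta)}\,d.
$$
(This corresponds to multiplying an ideal by a power of the maximal ideal, as in
\cite[\S5]{dFEM}.) We have $L'(\zeta)=0$. Moreover, $L'$ is nonnegative on all generators,
and therefore on $\Sigma(\phi)$.

There is $\xi\in\Sigma(\phi)$ such that $\xi+M\zeta\in\Sigma(\phi)$ for every $M\in\NN$.
Indeed, if $\zeta$ is a period we take the corresponding base point, and if $\zeta$ is a
base point we take $\xi=\zeta$ and use Proposition~\ref{prop:semigroup}.

Now let $\eta\in\Sigma(\psi)$ and $j\geq1$. For $M\gg0$, the form $Rd-N$ is positive at
both $\xi+M\zeta$ and $j\eta+\xi+M\zeta$. The first of these points lies in
$\Sigma_R(\phi)=\Sigma_R(\psi)$. By Proposition~\ref{prop:semigroup} for $\psi$, the second
one lies in $\Sigma_R(\psi)=\Sigma_R(\phi)$. Therefore
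$$
0\leq L'(j\eta+\xi+M\zeta)=jL'(\eta)+L'(\xi).
$$
Since $j$ is arbitrary, we conclude that $L(\eta)\geq L'(\eta)\geq0$.
\end{proof}

\section{Generic limits of sequences of maps}

We use the ultrafilter construction of de~Fernex and Musta\c{t}\u{a} \cite{dFM}. Fix a
nonprincipal ultrafilter $\mathcal U$ on the positive integers, and let $k$ be the
corresponding ultrapower of $\CC$. It is an algebraically closed field of characteristic
zero. Given formal maps $\phi_i$ over $\CC$, all with $n$ variables and $m$ components,
their \emph{generic limit} is the formal map $\phi$ over $k$ whose coefficients are the
classes of the corresponding sequences of coefficients of the $\phi_i$.

\begin{proposition}\label{prop:limit}
With this notation, there is a subsequence along which $\theta_{\phi_i}\geq\theta_\phi$ for
every $i$, and $\theta_{\phi_i}$ converges pointwise to $\theta_\phi$.
\end{proposition}

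\begin{proof}
A polynomial over $\ZZ$ vanishes at the coefficients of $\phi$ if and only if it vanishes
at the coefficients of $\phi_i$ for a set of indices in $\mathcal U$. We apply
Theorem~\ref{thm:finite}~ii) to the truncations of our maps modulo $\frm^R$. Together with
Remark~\ref{rem:trunc}, this shows that for every $R$ the set
$$
I_R=\{i\mid\Sigma_R(\phi_i)=\Sigma_R(\phi)\}
$$
belongs to $\mathcal U$. In particular, it is infinite.

Let $R_0$ be the integer attached to $\phi$ by Theorem~\ref{thm:formal}, and choose an
increasing sequence of indices $i_R\in I_R$, for $R\geq R_0$. Since
$I_R\subseteq I_{R_0}$, we have $\theta_{\phi_{i_R}}\geq\theta_\phi$. On the other hand, an
element $(a,c,d,N)$ of $\Sigma(\phi)$ belongs to $\Sigma(\phi_{i_R})$ as soon as $R\geq N$.
Hence $\limsup_R\theta_{\phi_{i_R}}(p)\leq\theta_\phi(p)$ for every $p$.
\end{proof}

\section{$L^q$-spectra of holomorphic maps}

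From now on $k=\CC$, and $\phi$ is a holomorphic germ. In this section we prove
Theorem~\ref{thm:main} and Corollary~\ref{cor:dim}. What is missing is the link between
jets and volumes.

\begin{theorem}\label{thm:compare}
There is a neighborhood $U_0$ of the origin such that for every open $U$ with
$0\in U\subseteq U_0$, and every $p>0$, the limit \eqref{eq:tau} exists for $q=1+p$, and
$\tau_\phi(1+p)=2\theta_\phi(p)$.
\end{theorem}

We fix $p$, and put
$$
S_U(r)=r^{-2m}\int_{\CC^m}\nu_U\big(B(y,r)\big)^{1+p}\,d\lambda(y).
$$
The symbols $\lesssim$ and $\asymp$ stand for inequality and equality up to positive
constant factors. We first bound $S_U(r)$ from below, by evaluating a family of jets at a
small value of $t$.

\begin{lemma}\label{lem:volume}
Let $F(s,t)$ be a holomorphic map with values in $\CC^l$, defined near the origin of
$\CC^h\times\CC$. Suppose that the $l\times l$ minors of $\partial F/\partial s$ generate
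the ideal $(t^e)$ at the origin. Then for every small enough open neighborhood $S$ of
$0\in\CC^h$, we have $\lambda(F(S\times\{t\}))\asymp|t|^{2e}$ as $t\to0$.
\end{lemma}

\begin{proof}
Write $s=(s',s'')$, so that $\det(\partial F/\partial s')$ is $t^e$ times a unit. Let $Q$
be a small closed polydisc around $s'=0$. For small $t\neq0$, the map $s'\mapsto F(s',0,t)$
is a local isomorphism on $Q$. Its fibers have cardinality bounded independently of $t$,
because the fibers of an analytic map on a compact subanalytic set have a bounded number of
connected components \cite[Theorem~3.14]{BM}. By the change of variable formula, the image
of any fixed polydisc in $Q$ has volume $\asymp|t|^{2e}$. This gives the lower bound.

By Cramer's rule, $F$ is annihilated by vector fields
$\partial/\partial s''_j-\sum_ib_{ij}\,\partial/\partial s'_i$, with the $b_{ij}$
holomorphic at the origin. Following these fields one after another, we can move any point
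$(s,t)$ close to the origin into $Q\times\{0\}\times\{t\}$ without changing the value of
$F$. This gives the upper bound.
\end{proof}

\begin{proposition}\label{prop:lower}
If $(a,c,d,N)\in\Sigma(\phi)$, then for every $U$ we have
$S_U(r)\gtrsim r^{2(a+pc)/N}$ as $r\to0$.
\end{proposition}

\begin{proof}
Take $C$ as in Lemma~\ref{lem:equiv}~iii), and represent jets by polynomials of degree less
than $N$. For $\gamma$ in the smooth locus of $C$, $\xi\in\CC^n$ and $\zeta\in\CC^m$, put
$$
F_1(\gamma,\xi,t)=\gamma(t)+t^N\xi,\qquad
F_2(\gamma,\xi,\zeta,t)=\phi(F_1(\gamma,\xi,t))+t^N\zeta.
$$
For each of these maps, the maximal minors with respect to the variables other than $t$ are
not all zero, and they do not depend on $\zeta$. Hence Lemma~\ref{lem:volume} applies to
$F_1$ and $F_2$ at a general point $(\gamma,\xi)$, with $\zeta=0$. Let $e_1$ and $e_2$ be
the corresponding exponents.

Let $T\subseteq\cO^n$ be the inverse image of the tangent space to $C$ at $\gamma$, and
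$\Lambda$ the $\cO$-module generated by $T$. Let $J$ be the Jacobian matrix of $\phi$ along
the arc $\gamma+t^N\xi$. Then $e_1$ is the colength of $\Lambda$, and $e_2$ is the colength
of $J\Lambda+t^N\cO^m$. The subspace $JT+t^N\cO^m$ has codimension at least
$mN-\dim\phi_{d,N}(C)$ in $\cO^m$, and $\dim_\CC\Lambda/T=\codim C-e_1$. It follows that
$e_1\leq a$, and that
$$
e_2\geq mN-\dim\phi_{d,N}(C)-(\codim C-e_1)\geq mN-c+e_1.
$$

Let $\Omega_t$ be the image under $F_1(\cdot,t)$ of a small fixed neighborhood of
$(\gamma,\xi)$. It is contained in $U$ for small $t$. Fix a small $\delta>0$, put
$r=\delta|t|^N$, and let $E_t$ be the $r$-neighborhood of $\phi(\Omega_t)$. By
Lemma~\ref{lem:volume}, we have $\lambda(\Omega_t)\asymp|t|^{2e_1}$ and
$\lambda(E_t)\asymp|t|^{2e_2}$. Fubini's theorem gives
$\int_{E_t}\nu_U(B(y,r))\,d\lambda\gtrsim r^{2m}\lambda(\Omega_t)$. By H\"older's
inequality,
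$$
S_U(r)\gtrsim r^{2mp}\,\lambda(\Omega_t)^{1+p}\,\lambda(E_t)^{-p}
\asymp|t|^{2(e_1+p(mN+e_1-e_2))}\geq|t|^{2(a+pc)}.\qedhere
$$
\end{proof}

For the opposite bound we turn the radius into a variable. Let $n'=n+m+1$, and consider the
dominant germ
$$
\Phi\colon(\CC^n\times\CC^m\times\CC,0)\to(\CC^m\times\CC,0),\qquad
\Phi(x,\zeta,z)=(\phi(x)+z\zeta,\,z).
$$
We apply to $\Phi$, with the divisors $\{z=0\}$ in the source and in the target, the local
monomialization theorem of Cutkosky \cite{Cut}, in the form proved by Belotto da Silva and
Bierstone \cite[Theorem~1.12]{BB}. It gives finitely many commutative squares
$$
\Phi\circ\sigma=\pi\circ\Phi',\qquad \sigma\colon V\to\CC^{n'},\quad
\pi\colon V'\to\CC^{m+1},\quad\Phi'\colon V\to V',
$$
with the following properties.
\begin{enumerate}
\item[(M1)] The maps $\sigma$ and $\pi$ are composites of blow-ups of open subsets along
smooth centers. There are compact sets $K\subseteq V$, one for each square, whose images
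cover a neighborhood of the origin.
\item[(M2)] At every point of $V$ and at its image there are centered coordinates
$(u_1,\dots,u_h,v_1,\dots,v_{n'-h})$ and $(w_1,\dots,w_{m+1})$ in which $\Phi'$ is given by
$$
w_j=\begin{cases}
u^{\alpha_j}&\text{if }j\leq h_1,\\
u^{\alpha_j}(\kappa_j+v_{j-h_1})&\text{if }h_1<j\leq h_2,\\
v_{j-h_1}&\text{if }j>h_2,
\end{cases}
$$
where $\alpha_1,\dots,\alpha_{h_1}$ are linearly independent and $\kappa_j\in\CC^*$. The
exceptional divisors of $\sigma$ and $\pi$, and the inverse images of $\{z=0\}$, are
contained in $\{u_1\cdots u_h=0\}$ and $\{w_1\cdots w_{h_2}=0\}$, respectively.
\end{enumerate}

We cover each set $K\cap\sigma^{-1}(0)$ by finitely many small coordinate polydiscs $P$ as
in (M2), centered at points of this set. By compactness, the sets $\sigma(P)$ cover a
neighborhood $U_0\times B(0,\delta)\times\{|z|<\delta\}$ of the origin. Note that $U_0$
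does not depend on $p$.

\begin{proposition}\label{prop:upper}
If $\theta<\theta_\phi(p)$, then $S_{U_0}(r)\lesssim r^{2\theta}$ as $r\to0$.
\end{proposition}

\begin{proof}
Fix one of the polydiscs $P$, and consider the forms
$$
\omega=\bigwedge_i\frac{du_i}{u_i}\wedge\bigwedge_idv_i,\qquad
\omega'=\bigwedge_{j\leq h_2}\frac{dw_j}{w_j}\wedge\bigwedge_{j>h_2}dw_j.
$$
The standard volume forms pull back under $\sigma$ and $\pi$ to $f\omega$ and $g\omega'$,
for some holomorphic functions $f$ and $g$. By (M2), up to functions that are units on a
neighborhood of $\overline P$, we have
$$
f=u^A,\qquad g\circ\Phi'=u^B,\qquad z\circ\sigma=u^Z,
$$
for some $A,B,Z\in\NN^h$. Here all $A_i$ are positive, and $Z\neq0$. Put $s=\theta-mp+1$.
We first show that
\begin{equation}\label{eq:positive}
H:=(1+p)A-pB-sZ\quad\text{has positive entries.}
\end{equation}

Let $\mu\in\ZZ_{>0}^h$, put $N=Z\cdot\mu$, and let $M$ be an integer larger than $N$,
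$B\cdot\mu$ and all the $\mu_i$. Let $\mathcal P$ be the irreducible variety of jets modulo
$t^M$ with $\ord u_i=\mu_i$ and $\ord v_i\geq1$. Its tangent spaces are generated over
$\cO_M$ by the vectors $u_i\,\partial/\partial u_i$ and $t\,\partial/\partial v_i$. Along an
arc lifting a point of $\mathcal P$, the determinant of $d\sigma$ on these vectors has order
at most $A\cdot\mu+n'$. The maximal minors of $d(\Phi\circ\sigma)$ on them have order at
least $B\cdot\mu$, because $\Phi'^*\omega'$ has logarithmic poles. In characteristic zero,
the dimension of an image is the generic rank of the differential. Therefore
$$
\codim\sigma(\mathcal P)\leq A\cdot\mu+n'\ \text{ in }\cO_M^{n'},\qquad
\codim\Phi(\sigma(\mathcal P))\geq B\cdot\mu\ \text{ in }\cO_M^{m+1}.
$$
It follows that the fiber of $\Phi_{1,M}$ through any point
$(\gamma,\zeta,z)\in\sigma(\mathcal P)$ has dimension at least $nM+(B-A)\cdot\mu-n'$.

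At such a point we have $\ord z=N$. Let $\overline\gamma\in X_{1,N}$ be the truncation of
$\gamma$, and $c$ the codimension of the fiber of $\phi_{1,N}$ through $\overline\gamma$. If
$(\gamma',\zeta',z)$ has the same image as $(\gamma,\zeta,z)$, then the truncation of
$\gamma'$ lies in this fiber of $\phi_{1,N}$, and $\gamma'$ determines $z\zeta'$. Hence the
fiber of $\Phi_{1,M}$ has dimension at most $nM-c+mN$, and we get
$c\leq mN+(A-B)\cdot\mu+n'$. Since the condition $\ord z\geq N$ has codimension $N$, the
jets $\overline\gamma$ form a set of codimension at most $A\cdot\mu+n'-N$. We conclude that
$$
\big((A-Z)\cdot\mu+n',\ (mZ+A-B)\cdot\mu+n',\ 1,\ Z\cdot\mu\big)\in\Sigma(\phi).
$$
This holds for all $\mu$. We now let one entry $\mu_i$ go to infinity. The nonnegativity of
the second coordinate and the definition of $\theta_\phi$ give
$$
mZ_i+A_i-B_i\geq0,\qquad (1+p)A_i-pB_i\geq(\theta_\phi(p)-mp+1)Z_i.
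$$
If $Z_i>0$, then $H_i>0$ by the second inequality. If $Z_i=0$, then $H_i\geq A_i>0$ by the
first one. This proves \eqref{eq:positive}.

Next, let $\eta$ be the radius of $P$, which we take smaller than all $|\kappa_j|$. Up to a
null set, $P$ is the union of the boxes
$$
P_\mu=\{(u,v)\in P\mid 2^{-\mu_i}\eta\leq|u_i|<2^{1-\mu_i}\eta\text{ for all }i\},
\qquad\mu\in\ZZ_{>0}^h.
$$
The map $\Phi'$ is a submersion near the closure of $P_{(1,\dots,1)}$, and sends this closure
into $\{w_1\cdots w_{h_2}\neq0\}$. Hence the push-forward of $|\omega|^2$ from this box has
bounded density with respect to $|\omega'|^2$, and its support has finite
$|\omega'|^2$-measure. The same bounds hold for every $P_\mu$. Indeed, rescaling the $u_i$
corresponds to rescaling $w_1,\dots,w_{h_2}$, and this preserves $\omega$ and $\omega'$.

Let $\rho_\mu$ be the density of the push-forward of $|f\omega|^2$ from $P_\mu$ under
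$\Phi\circ\sigma$. Since $\pi$ is injective outside its exceptional divisor, we get
$\rho_\mu\lesssim2^{2(B-A)\cdot\mu}$. Moreover, $\rho_\mu$ is supported on a set of volume
$\lesssim2^{-2B\cdot\mu}$, on which $|z|\asymp2^{-Z\cdot\mu}$. Therefore, uniformly in $\mu$,
$$
\int\rho_\mu^{1+p}\,|z|^{-2s}\,d\lambda\lesssim2^{-2H\cdot\mu}.
$$

The push-forward under $\Phi$ of Lebesgue measure on
$U_0\times B(0,\delta)\times\{|z|<\delta\}$ has density
$$
\rho(y,z)=|z|^{-2m}\,\nu_{U_0}\big(B(y,\delta|z|)\big)\qquad(0<|z|<\delta).
$$
Up to a constant, it is bounded by the sum of the $\rho_\mu$ over all $P$ and $\mu$. By
\eqref{eq:positive} and Minkowski's inequality, $\int\rho^{1+p}|z|^{-2s}\,d\lambda$ is
finite. Restricting this integral to $r\leq\delta|z|\leq2r$, we obtain
$S_{U_0}(r)\,r^{2-2mp-2s}\lesssim1$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
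Since $S_U\leq S_{U_0}$, Propositions~\ref{prop:lower} and~\ref{prop:upper} show that
$\log S_U(r)/\log r$ converges to $2\theta_\phi(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:target} and Theorem~\ref{thm:compare}, we may assume that $m_i=2n$ for
all $i$. Let $\phi$ be a generic limit of the sequence, and put
$\tau(q)=2\theta_\phi(q-1)$. This function has the required form by
Corollary~\ref{cor:PL}. The two remaining assertions follow from
Proposition~\ref{prop:limit} and Theorem~\ref{thm:compare}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
Suppose that $D_{q_i}(\phi_i)$ is strictly increasing, with $q_i\in I$. Passing to a
subsequence, we may assume that $(q_i)$ is nondecreasing, with limit $q\in(1,\infty]$, and
that the conclusion of Theorem~\ref{thm:main} holds. Put $D_{q'}=\tau(q')/(q'-1)$ and
$D_\infty=\inf_{q'}D_{q'}$. By Remark~\ref{rem:basic}, the functions
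$q'\mapsto D_{q'}(\phi_i)$ and $q'\mapsto D_{q'}$ are nonincreasing. The latter is also
continuous on $(1,\infty]$.

We have $D_{q_i}(\phi_i)\geq D_{q_i}\geq D_q$ for all $i$. On the other hand, if $1<q'<q$,
then
$$
\lim_iD_{q_i}(\phi_i)\leq\lim_iD_{q'}(\phi_i)=D_{q'}.
$$
Letting $q'$ tend to $q$, we find that every term of our strictly increasing sequence is at
least its limit, a contradiction.
\end{proof}

\begin{remark}\label{rem:lct}
By Theorem~\ref{thm:compare}, $D_\infty(\phi)/2$ is the infimum of $c/N$ on $\Sigma(\phi)$.
By the last assertion in Lemma~\ref{lem:equiv}, the least value of $c$ for a given $N$ is
the codimension of $\phi_{1,N}^{-1}(0)$. For polynomial $\phi$, the formula for log
canonical thresholds in terms of jets \cite{Mus} then gives
$D_\infty(\phi)=2\lct_0(\phi_1,\dots,\phi_m)$.
\end{remark}

\section{Integrability exponents}

In this section we prove Theorems~\ref{thm:eps} and~\ref{thm:semicont}. We begin by reading
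off the integrability exponent from the spectrum.

\begin{proposition}\label{prop:eps}
Let $\phi\colon(\CC^n,0)\to(\CC^m,0)$ be dominant, and let $p>0$. Then $\theta_\phi(p)=mp$
if and only if $p\leq\epsilon_\star(\phi)$.
\end{proposition}

\begin{proof}
Let $M_r$ denote averaging over balls of radius $r$ in $\CC^m$. For small $U$,
Theorem~\ref{thm:compare} says that
\begin{equation}\label{eq:average}
\|M_r\rho_U\|_{1+p}^{1+p}=r^{2\theta_\phi(p)-2mp+o(1)}.
\end{equation}
If $p<\epsilon_\star(\phi)$, then the left side is bounded for small $U$, so that
$\theta_\phi(p)=mp$ by Remark~\ref{rem:basic}. By continuity, this also holds for
$p=\epsilon_\star(\phi)$.

Conversely, suppose that $\theta_\phi(p)=mp$. Let $\chi$ be a smooth function with compact
support in $U$, with $0\leq\chi\leq1$, and equal to $1$ near the origin. Let
$\rho\leq\rho_U$ be the density of $\phi_*(\chi\lambda)$. There is $\kappa>0$ such that
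\begin{equation}\label{eq:holder}
\|\rho(\cdot+y)-\rho\|_1\lesssim|y|^\kappa\qquad\text{for }|y|\leq1.
\end{equation}

This estimate is due to Ricci and Stein \cite[\S2]{RS}, and we recall the argument. Let
$\Delta$ be a nonzero maximal minor of the Jacobian matrix. For $0<\eta\leq1$, write
$\chi=\chi_1+\chi_2$ with $\chi_1,\chi_2\geq0$, where $\chi_1$ is supported in
$\{|\Delta|\geq\eta\}$ and has gradient $O(\eta^{-1})$, and $\chi_2$ is supported in
$\{|\Delta|\leq2\eta\}$. Some negative power of $|\Delta|$ is integrable, so $\chi_2\lambda$
has mass $O(\eta^{\kappa_0})$ for some $\kappa_0>0$. By Cramer's rule, a constant unit
vector field on $\CC^m$ lifts on the support of $\chi_1$ to a field of size $O(\eta^{-1})$
and divergence $O(\eta^{-2})$. Integrating by parts, we see that the first derivatives of
$\phi_*(\chi_1\lambda)$ have mass $O(\eta^{-2})$. Hence the left side of \eqref{eq:holder}
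is $O(\eta^{\kappa_0}+|y|\eta^{-2})$, and we take $\eta=|y|^{1/3}$.

Put $g_j=M_{2^{-j-1}}\rho-M_{2^{-j}}\rho$, so that $\rho=M_1\rho+\sum_{j\geq0}g_j$ in $L^1$.
We have $\|g_j\|_1\lesssim2^{-j\kappa}$ by \eqref{eq:holder}, and
$\|g_j\|_{1+p}\leq2^{o(j)}$ by \eqref{eq:average}. If $0<p'<p$, then H\"older's inequality
shows that $\|g_j\|_{1+p'}$ decays geometrically. Therefore $\rho\in L^{1+p'}$, and
$\epsilon_\star(\phi)\geq p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
By Proposition~\ref{prop:eps} and Corollary~\ref{cor:PL}, every finite element of
$\mathcal E_n$ is rational.

Suppose that $\epsilon_i=\epsilon_\star(\phi_i)$ is a strictly increasing sequence in
$\mathcal E_n$. After passing to a subsequence and renumbering, we may assume that all the
$\phi_i$ have the same target $\CC^m$, and that the conclusion of Theorem~\ref{thm:main}
holds. Let $p=\epsilon_2$, which is finite and positive. By Proposition~\ref{prop:eps}, we
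have $\tau_{\phi_i}(1+p)=2mp$ for all $i\geq2$, and hence $\tau(1+p)=2mp$. It follows that
$\tau_{\phi_1}(1+p)\geq2mp$. By Remark~\ref{rem:basic} this is an equality, and
Proposition~\ref{prop:eps} gives $\epsilon_1\geq\epsilon_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semicont}]
Take $R$ as in Theorem~\ref{thm:formal}. If $\psi\equiv\phi\bmod\frm^R$, then
$\theta_\psi\geq\theta_\phi$ by Remark~\ref{rem:trunc}, and hence $\tau_\psi\geq\tau_\phi$
by Theorem~\ref{thm:compare}. If $\phi$ is dominant, we increase $R$ until $R-1$ exceeds the
order of a nonzero maximal minor of the Jacobian matrix of $\phi$. Then $\psi$ is dominant,
and $\epsilon_\star(\psi)\geq\epsilon_\star(\phi)$ by Remark~\ref{rem:basic} and
Proposition~\ref{prop:eps}.
\end{proof}

\begin{remark}
The descending chain condition fails already for $n=1$. If $\phi(x)=x^j$ with $j\geq2$,
then $\tau_\phi(q)=2\min\{q-1,\,q/j\}$ and $\epsilon_\star(\phi)=1/(j-1)$.
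\end{remark}

\end{document}
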